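# Randomness Thresholds for Chaotic Number Generators in Gas-like Markets

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:**

Simulations of gas-like markets suggest that a chaotic generator yields the exponential distribution of wealth whenever it treats winners and losers symmetrically. This work determines how much statistical quality guarantees that outcome. Suppose that a market has $N$ agents and that all blocks of $k$ consecutive trading pairs are equally frequent. If $k=o(N)$, a chaotic generator can still produce any distribution of wealth. If $k/N\to\infty$, the profile is necessarily exponential, but the money may condense. The Boltzmann-Gibbs law at the correct temperature is guaranteed above the sharp threshold $k=N\ln N$. Sharp conditions on the entropy of the generator are also obtained.

## 1. INTRODUCTION

A model economy depends on the mechanism that decides who trades with whom. In the gas-like model [1], pairs of agents are drawn independently, and money settles into the exponential, or Boltzmann-Gibbs, distribution. Real encounters are not independent, and neither are those produced by a number generator.

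Pellicer-Lostao and López-Ruiz [2,3] proposed selecting the pairs with a chaotic map. Their simulations gave an exponential profile for a generator of poor statistical quality and for a symmetric attractor, and a power law for an asymmetric attractor. They attributed the difference to the symmetry of the histogram of interactions.

Rigorous studies of such markets treat random selection. They cover the mean-field equation [4], connected graphs [5] and, recently, sharp relaxation times and spectral gaps [6]. Recent models obtain power laws from unequal spending propensities [7] or from trades biased toward the rich [8].

On the side of the generators, a sequence that is equidistributed in *every* dimension simulates Markov chains correctly, under regularity conditions [9,10]. Limited independence can fail [11], and the value of equidistribution as a criterion has been questioned [12]. These works do not say how much equidistribution a system of $N$ interacting agents needs.

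This paper answers that question for the trading rule of [2], with matching positive and negative results. The positive results hold for every generator of the stated quality, with no assumption of mixing. The negative ones show that symmetry does not imply the exponential law, and that power laws require neither savings nor an asymmetric histogram.

## 2. STATISTICAL QUALITY OF NUMBER GENERATORS

A generator outputs a sequence of pairs $\sigma_t=(i_t,j_t)\in\{1,\dots,N\}^2$. A finite string of pairs is called a *word*. It is assumed only that each word $w$ of length $k$ has a limiting frequency $\nu_k(w)$, counted with overlaps. This holds for periodic generators, and for almost every orbit of a map with an invariant probability measure. Quality is measured by the entropy deficit per trade,

$$\delta=\delta_k=\frac1k\sum_w\nu_k(w)\ln\big(N^{2k}\nu_k(w)\big)\ge0. \tag{1}$$

The generator is *$k$-distributed* [13] when $\delta_k=0$, that is, when all words of length $k$ are equally frequent. Its histogram of interactions is then exactly flat.

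The deficit will be used through the standard inequality for the relative entropy $D$,

$$\mathbb E_P F\le D(P\|Q)+\ln\mathbb E_Q e^F. \tag{2}$$

Chaotic $k$-distributed generators can be built by a variant of de Bruijn's construction [14].

**Lemma 1.** *Let $\Omega$ be a word in which each word of length $k$ occurs between $n$ and $n+H$ times, with $n\ge1$ and $N\ge3$. There is a piecewise linear chaotic map all of whose outputs are $k$-distributed and consist of copies of $\Omega$, separated by gaps of length at most $(H+1)N^{2k}$.*

*Proof.* Take the words of length $k-1$ as vertices. Each word of length $k$ is an edge from its prefix to its suffix, with multiplicity $n+H+1$. Delete the trail spelled by $\Omega$. Between $1$ and $H+1$ copies of each edge remain. The remainder is connected, and balanced except at the ends of $\Omega$, so it has an Euler trail from the end of $\Omega$ to its beginning.

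This trail is not unique, since a loop can be moved to another visit of its vertex. Hence there are two different cyclic words $\Gamma_0,\Gamma_1$ of the same length $p$, both starting with $\Omega$, in which all words of length $k$ occur equally often. Every concatenation of them is $k$-distributed.

On $\{1,\dots,p\}\times[0,1)$, send $(l,X)$ to $(l+1,X)$ if $l<p$, and $(p,X)$ to $(1,2X \bmod 1)$. Output the $l$-th pair of $\Gamma_{\lfloor2X\rfloor}$. The map is ergodic, with positive Lyapunov exponent and positive output entropy. ∎

## 3. THRESHOLDS FOR WEALTH DISTRIBUTIONS

The state of the market is $m=(m_1,\dots,m_N)$, with $m_a\ge0$ and $\sum_a m_a=N$, so the mean wealth is the unit of money. The pair $\sigma_t=(i,j)$ turns $m^{t-1}$ into $m^t$ by the rule of [1,2]:

$$\Delta=\mu\,(m_i+m_j)/2,\qquad m_i\to m_i-\Delta,\qquad m_j\to m_j+\Delta. \tag{3}$$

The numbers $\mu$ are independent and uniform on $[0,1]$. If the proposed amount exceeds $m_i$, or if $i=j$, then $\Delta$ is set to $0$.

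An *equilibrium* is any weak limit point of the time-averaged law of $m^t$, from any initial state. For each $N$ choose a generator, a block length $k$ and an equilibrium. Let $f_N$ be the empirical distribution of $m_1,\dots,m_N$ in that equilibrium. Limits are taken as $N\to\infty$, in the weak topology.

**Theorem 1 (exponential profile).** *If $k/N\to\infty$ and $\delta\to0$, every limit in law of $f_N$ is almost surely exponential, with a possibly random mean $T\in[0,1]$. Here $T=0$ stands for the point mass at zero.*

**Theorem 2 (Boltzmann-Gibbs law).** *For each $\varepsilon>0$ there are $\gamma,C,N_0>0$ such that, for $N\ge N_0$, $k\ge(1+\varepsilon)N\ln N$ and $B\ge1$,*

$$\mathbb E\,\frac1N\sum_a m_a\mathbf 1\{m_a>B\}\le C\,(B^{-\gamma}+N\delta). \tag{4}$$

*If also $N\delta\to0$, then $f_N$ converges in probability to $e^{-m}dm$.*

**Theorem 3 (sharpness).**

*(a) Let $\limsup k/N\le c<\infty$. Let $f$ be any law on $[0,\infty)$ with mean at most $1$ and $f((0,\infty))\le e^{-2c}$. There are chaotic $k$-distributed generators for which $f_N\to f$ in probability, from every initial state.*

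*(b) If $k/N-\ln N\to-\infty$, there are chaotic $k$-distributed generators for which $\max_a m_a/N\to1$ in probability, from every initial state.*

*(c) For any $c>0$, however large $k$ is, Theorem 1 fails if $\delta\to0$ is weakened to $\delta\le c$. The convergence in Theorem 2 fails if $N\delta\to0$ is weakened to $N\delta\le c$.*

For $k$-distributed generators there are therefore three scenarios:

| Block length | Outcome |
|---|---|
| $k=O(N)$ | Exact Pareto tails $m^{-\alpha}$ are possible for every $\alpha>1$. If $k=o(N)$, so is every law of mean at most $1$. |
| $N\ll k\le(1-\varepsilon)N\ln N$ | The profile is exponential, but it may degenerate, with one agent holding almost everything. |
| $k\ge(1+\varepsilon)N\ln N$ | Only the Boltzmann-Gibbs law is possible. |

The first two proofs share a setting. The state, together with the unused part of the sequence, is a Markov chain on a compact space. Its kernel preserves continuous functions, by dominated convergence in $\mu$. Taking limits of time averages, each equilibrium extends to a stationary process $(m^t,\sigma_{t+1})_{t\ge0}$ with two properties:

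1. The word $(\sigma_1,\dots,\sigma_k)$ has law $\nu_k$.
2. Given $m^0$ and all the pairs, the money evolves by (3) with fresh numbers $\mu$.

The difficulty is that $m^0$ may depend strongly on the future pairs.

In the first trade $\sigma_1=(i,j)$, write $x=m^0_i$, $y=m^0_j$, $s=x+y$ and $z=\min(x,y)$, with $x=y=0$ if $i=j$. The amount transferred is $\Delta$. The letter $C$ denotes constants that depend at most on $\varepsilon$.

### 3.1. The exponential profile

The proof of Theorem 1 observes the market through a small noise. The blurred state holds far less than $k$ units of information, and this will prevent it from predicting the next pair. Step 4 follows the entropy method of [15,16]. Entropy inequalities for smoothed variables are used in a related spirit, for random graphs, in [17].

**Step 1: blurring.** Relabel the agents by a uniform random permutation. This makes the process exchangeable, preserves $f_N$ and, by convexity, does not increase $\delta$.

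Put $J=\lfloor\sqrt{k/N}\rfloor\to\infty$ and $L=J^2$. The intervals $(\eta/L,L^2\eta]$ for $\eta=L^{-3},L^{-6},\dots,L^{-3J}$ are disjoint. Fix one of these $\eta$ with

$$\mathbb P(\eta/L<s\le L^2\eta)\le1/J. \tag{5}$$

Let $V_a=\eta(L+U_a)$, where the $U_a$ are standard Cauchy variables, independent of each other and of the process. Set $Y=m^0+V$ and $Y'=m^1+V$. Both have the same density $\rho$.

Since $1+(u+v)^2\le(1+u^2)(1+|v|)^2$, moving one coordinate by $v$ changes $\ln\rho$ by at most

$$2\ln(1+|v|/\eta). \tag{6}$$

The same holds for the density of $Y$ conditioned on a word. For fixed $N$, all these densities are within a constant factor of the density of $V$, so the logarithms below are integrable.

**Step 2: blurring almost commutes with trading.** Define $\hat Y$ by applying (3) to $Y$ with the pair $\sigma_1$, provided $Y_i,Y_j\ge0$ and $Y_i+Y_j>5L\eta$. Otherwise put $\hat Y=Y$. Call the amount transferred $\hat\Delta$. Given $m^0$, $V$ and the pairs, couple the two proposed amounts so that they agree with maximal probability. Put

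$$\kappa=\mathbb E\ln(1+|\Delta-\hat\Delta|/\eta).$$

First suppose $|U_i|,|U_j|\le L$, so that $0\le V_i,V_j\le2L\eta$. There are three cases.

- If $s\le\eta/L$, then $\hat\Delta=0$. The contribution to $\kappa$ is at most $1/L$.
- If $\eta/L<s\le L^2\eta$, both amounts are at most $L^2\eta$. By (5), the contribution is at most $C\ln L/J$.
- If $s>L^2\eta$, the proposals differ with probability at most $4L\eta/s$. A common proposal is accepted in only one system when it lies in $(x,x+V_i]$, which also has probability at most $4L\eta/s$. Both amounts are at most $s$. Since $\ln(1+u)/u$ decreases, the contribution is at most $8\ln(1+L^2)/L$.

The remaining event has probability at most $C/L$ and is independent of $s$. On it, use $|\Delta-\hat\Delta|\le s+\eta(2L+|U_i|+|U_j|)$. Its contribution is at most $C[\ln L+\mathbb E\ln(1+s/\eta)]/L$.

Let $d_n$ be the relative entropy of the law of $(Y,\sigma_1,\dots,\sigma_n)$ with respect to the product of $\rho$ and the uniform law on words, with $d_0=0$. Apply (2) to $\frac12\ln(1+|Y_i|)$, and likewise to $j$. Under the product law the exponential moment is bounded, because the mean wealth is $1$ and $\mathbb E|V_a|^{1/2}\le C$. This gives $\mathbb E\ln(1+s)\le C+4d_1$. As $\ln(1/\eta)\le6J\ln J$,

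$$\kappa\le C\Big(\frac{\ln J}{J}+\frac{d_1}{J^2}\Big). \tag{7}$$

**Step 3: the blurred state does not predict the next pair.** For $\omega\in\mathbb R^N$ and words $w$ of positive probability, put

$$G_n(\omega,w)=\ln\big[N^{2n}\,\mathbb P(\sigma_1\dots\sigma_n=w\mid Y=\omega)\big].$$

Then $d_n=\mathbb E\,G_n(Y,\sigma_1\dots\sigma_n)$. Up to a constant, $G_n(\cdot,w)$ is a difference of two log-densities obeying (6). The vectors $Y'$ and $\hat Y$ differ in two coordinates, each by $|\Delta-\hat\Delta|$. By stationarity,

$$d_{n-1}=\mathbb E\,G_{n-1}(Y',\sigma_2\dots\sigma_n)\le\mathbb E\,G_{n-1}(\hat Y,\sigma_2\dots\sigma_n)+8\kappa.$$

Given $(Y,\sigma_1)$, the word $\sigma_2\dots\sigma_n$ is independent of $\hat Y$. Its density with respect to the uniform law is $e^{G_n-G_1}$. The function $e^{G_{n-1}(\hat Y,\cdot)}$ is another probability density. By (2), the last expectation is thus at most $d_n-d_1$. Summing over $n\le k$ gives $d_1\le d_k/k+8\kappa$.

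Write $I$ for mutual information. Then $d_k\le k\delta+I(Y;\sigma_1\dots\sigma_k)\le k\delta+I(Y;m^0)$. Comparing the law of $Y$ given $m^0$ with that of $V$,

$$I(Y;m^0)\le2\,\mathbb E\sum_a\ln(1+m^0_a/\eta)\le2N\ln(1+1/\eta).$$

Hence $d_1\le\delta+C\ln J/J+8\kappa$. Together with (7), this proves $d_1\to0$ and $\kappa\to0$.

**Step 4: approximate detailed balance.** Let $S$ be the average of the kernels (3) for the pairs $(1,2)$ and $(2,1)$. Let $\hat S$ be the same average for the modified trade of Step 2. On each segment where it acts, $\hat S$ proposes a symmetric uniform step and rejects it if it leaves the segment. So the measure $d\omega\,\hat S(\omega,d\omega')$ is symmetric. Put

$$\Theta=\iint\sqrt{\rho(\omega)\rho(\omega')}\;d\omega\,\hat S(\omega,d\omega')\le1.$$

Since $Y'$ has the law of $Y$, the bounds (6) and (2), with exchangeability, give

$$-2\kappa\le\tfrac12\,\mathbb E\ln\frac{\rho(\hat Y)}{\rho(Y)}\le d_1+\ln\Big[\frac1N+\Big(1-\frac1N\Big)\Theta\Big].$$

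Therefore $\Theta\to1$. By symmetry, $\Theta$ is the Hellinger affinity between $\rho(\omega)\,d\omega\,\hat S(\omega,d\omega')$ and its time reversal. Their total variation distance tends to zero, and so does the distance between $\rho$ and $\rho\hat S$.

**Step 5: the limit.** The laws on $[0,\infty)$ with mean at most $1$ form a compact set. Take a subsequence along which $f_N\to f$ in law. By exchangeability, the coordinates of $m^0$ converge in law to a sequence $\xi_1,\xi_2,\dots$ of independent samples from the random law $f$. So do those of $Y$, since $V_a\to0$ in probability.

With probability tending to one, $V_1,V_2\ge0$. Then $\hat S$ differs from $S$ only by moves of size at most $5L\eta\to0$. Since $S$ preserves bounded continuous functions, Step 4 shows that the law of $\xi$ is invariant under $S$.

The kernel $S$ fixes $\xi_1+\xi_2$ and $\xi_3,\xi_4,\dots$, and the latter determine $f$. When $\xi_1+\xi_2>0$, it moves $u=\xi_1/(\xi_1+\xi_2)$ by a uniform step in $[-\frac12,\frac12]$, rejected outside $[0,1]$. From any point, the two-step law dominates $\frac14$ times Lebesgue measure on $[\frac14,\frac34]$. By Doeblin's criterion, the uniform law is the only invariant one.

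Hence, given $f$, the variable $\xi_1$ is a uniform fraction of $\xi_1+\xi_2$. This is the fixed point equation of [4]. For the Laplace transform $\psi$ of $f$ it reads $\lambda\psi(\lambda)=\int_0^\lambda\psi^2$. Thus $\lambda(1/\psi)'=1/\psi-1$ and $\psi=1/(1+T\lambda)$, which proves Theorem 1. ∎

### 3.2. Absence of condensation

The proof of Theorem 2 counts the possible histories of the set of rich agents. To keep large fortunes alive, a generator must make the rich lose rarely or meet each other often, and both cost entropy.

Set $\gamma=\min(\varepsilon/4,1/10)$ and $\beta=1+2\gamma$. Choose $\theta>0$ with $c_0=1-7\theta-\beta/(1+\varepsilon)>0$, and assume $N\ge1/\theta$.

**Lemma 2.** *For $1\le A<N$, let $r(A)$ be the expected fraction of agents with more than $A$, and let $b(A)=\mathbb P(\max(x,y)\le A<y+\Delta)$. Then*

$$c_0\,r(A)+\ln A\,\big[\mathbb P(z>A)-\beta\,b(A)\big]\le\ln(1/\theta)\,\mathbb P(x>A)+2A^{-\beta}+\delta. \tag{8}$$

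*Proof.* Put $q=A^{-\beta}$. For sets of agents $R,R'$ and a pair $\sigma=(i,j)$, define a weight $g(R,\sigma,R')$. It is zero except in the following cases, where $i\ne j$ after the first row.

| Pair | Allowed $R'$ | Weight |
|---|---|---|
| $i=j$ | $R$ | $1$ |
| $i\notin R$ | $R$ | $1$ |
| $i,j\notin R$ | $R\cup\{j\}$ | $q$ |
| $i\in R,\ j\notin R$ | the four sets equal to $R$ outside $\{i,j\}$ | $\theta$ |
| $i,j\in R$ | $R$ or $R\setminus\{i\}$ | $\theta A$ |

If $|R|=uN\le N/A$, then

$$\frac1{N^2}\sum_{\sigma,R'}g(R,\sigma,R')\le1+q-u+\frac uN+4\theta u+2\theta Au^2\le e^{\,q-(1-7\theta)u}. \tag{9}$$

Sum over all sequences of sets of size at most $N/A$ to define

$$Z(\sigma_1\dots\sigma_k)=\sum_{R_0,\dots,R_k}\frac{q^{|R_0|}}{(1+q)^N}\prod_{t=1}^k g(R_{t-1},\sigma_t,R_t)\,e^{(1-7\theta)|R_{t-1}|/N-q}.$$

By (9), the average of $Z$ over uniform words is at most $1$. So (2) gives $\mathbb E\ln Z\le k\delta$.

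Now keep only the term $R_t=\{a:m^t_a>A\}$. These sets have size at most $N/A$. Their transitions are allowed, because a loser never gains and a winner never loses. For the first trade,

$$\ln g=\ln\theta\;\mathbf 1\{x>A\}+\ln A\;\mathbf 1\{z>A\}-\beta\ln A\;\mathbf 1\{\max(x,y)\le A<y+\Delta\}.$$

By stationarity,

$$k\delta\ge-\beta N r(A)\ln A-Nq+k\big[(1-7\theta)\,r(A)-q+\mathbb E\ln g\big].$$

Divide by $k$, and use $N\le k$ and $N\ln A/k\le1/(1+\varepsilon)$. ∎

The last inequality is where the threshold $N\ln N$ enters. Next, fix $B\ge1$ and put $h(A)=\min(A,B)^\gamma$.

**Lemma 3.** *$\mathbb E[x\,h(x)]\le C\,\mathbb E[z\,h(z)]$, with $C$ independent of $B$.*

*Proof.* Let $\varphi''(A)=h(A)/A$, with $\varphi(0)=\varphi'(0)=0$. Note that $\varphi''$ decreases. The first trade changes $\sum_a\varphi(m_a)$ by

$$\Phi=\int_0^\Delta\big[\varphi'(y+u)-\varphi'(x-\Delta+u)\big]\,du,$$

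and $\mathbb E\Phi=0$ by stationarity. Assume $x>0$, since otherwise $\Phi=0$.

If $y\le x/4$, the trade is always accepted and $x-\Delta-y\ge x/8$. Both arguments of $\varphi'$ are at most $x$, so $\Phi\le-\Delta\,h(x)/8$. Hence $\mathbb E[\Phi\mid x,y]\le-x\,h(x)/32$.

If $y>x/4$, the trade is accepted with probability at most $2x/s$, and then

$$\Phi\le h(s)\int_0^x\ln(s/u)\,du=h(s)\,x\ln(es/x).$$

Since $h(s)\le(s/x)^\gamma h(x)$, it follows that $\mathbb E[\Phi\mid x,y]\le C\,x\,h(x)$. Also $x\le4z$ in this case.

In both cases $\mathbb E[\Phi\mid x,y]\le-x\,h(x)/32+C\,z\,h(z)$. Take expectations. ∎

*Proof of Theorem 2.* Put $\ell(A)=\max(10,\ln A)$. Inequality (8) holds for all $0<A<N$ with $\ell(A)$ in place of $\ln A$ and $C(1+A)^{-\beta}$ in place of $2A^{-\beta}$. Indeed, for $A<e^{10}$ its left side is then at most $11$.

Multiply by $h(A)$ and integrate over $(0,N)$. The function $W=h\ell$ is nondecreasing, and $W(A)A^{-1/5}$ is nonincreasing. Hence

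$$\int_0^N W(A)\,\mathbb P(z>A)\,dA\ge\tfrac56\,\mathbb E[zW(z)].$$

Given $x$ and $y$, the overshoot $(y+\Delta-\max(x,y))_+$ is at most $z$ and has density at most $2/s$ on $(0,z]$. Its mean is therefore at most $z^2/s$. As $s\ge2z$,

$$\int_0^N W(A)\,b(A)\,dA\le\mathbb E\big[W(s)z^2/s\big]\le2^{-4/5}\,\mathbb E[zW(z)].$$

Now $\beta\le6/5$ gives $\frac56-2^{-4/5}\beta>\frac18$. Also $\int_0^m h\ge m\,h(m)/2$, and $\int_0^\infty A^\gamma(1+A)^{-\beta}dA<\infty$. Using Lemma 3 for the term $\mathbb P(x>A)$,

$$\frac{c_0}2\,\mathbb E\,\frac1N\sum_a m_a h(m_a)\le\mathbb E\Big[z\,h(z)\Big(C-\frac{\ell(z)}8\Big)\Big]+C+N\delta B^\gamma.$$

The expression inside the expectation on the right is bounded above, uniformly in $z$ and $B$. Dividing by $B^\gamma$ gives (4).

If $N\delta\to0$, Theorem 1 applies. By (4), every limit has $\mathbb ET\ge1-CB^{-\gamma}$ for all $B$. Since $T\le1$, it follows that $T=1$ almost surely. ∎

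### 3.3. Generators below the thresholds

The order of the trades alone can steer the market, without any knowledge of its state.

**Lemma 4.** *Let $N\ge3$, let $m^*$ be a state with a zero entry, and let $\tau>0$. There is a word after which $\mathbb E\|m-m^*\|_1\le\tau$, whatever the initial state.*

*Proof.* View words as Markov operators on the continuous functions of the state. Call a kernel *reachable* if it is a strong limit of such operators. Since they are contractions, reachable kernels are closed under composition and strong limits.

Repeat one pair $n$ times, and let $u_n$ be the loser's share of the pair's money. Its dynamics does not depend on the total. While it exceeds $\alpha$, each trade lowers it by at least $\alpha/4$ with probability at least $\alpha/2$. Hence

$$\mathbb P(u_n>\alpha)\le\mathbb P\big(\mathrm{Bin}(n,\alpha/2)\le4/\alpha\big), \tag{10}$$

which decays exponentially in $n$. So emptying one agent into another is reachable.

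Let $\zeta_n$ be $u_n$ started from $u_0=1$. It is almost surely positive. Once it is below $\alpha$, each trade is refused with probability at least $1-2\alpha$. As $\alpha$ is arbitrary, $\mathbb E\zeta_n$ tends to zero more slowly than any exponential. Since $\mathbb E\zeta_n^2\le\alpha\,\mathbb E\zeta_n+\mathbb P(\zeta_n>\alpha)$, (10) gives $\mathbb E\zeta_n^2/\mathbb E\zeta_n\to0$.

For distinct agents $a,b,c$, consider this round: empty $a$ into $b$, play the pair $(b,a)$ $n$ times, and empty $b$ into $c$. For $0<\lambda<1$, repeat it $\lfloor\ln(1/\lambda)/\mathbb E\zeta_n\rfloor$ times. Agent $a$ keeps a fraction of $m_a+m_b$ that is a product of independent copies of $1-\zeta_n$. The mean of this fraction tends to $\lambda$, and its second moment to $\lambda^2$.

Paying an exact fraction of $a$'s money to $c$, leaving $b$ empty, is therefore reachable. Choose $b$ with $m_b^*=0$, gather all the money at some $a\ne b$, and pay the other agents in turn. ∎

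*Proof of Theorem 3.* Each word $w$ of length $k$ is first assigned a target state.

In (a), the number of agents absent from a uniform word has mean $N(1-1/N)^{2k}$. Its variance is at most its mean, by negative correlation. So a fraction $1-o(1)$ of the words, called *good*, omit at least $(e^{-2c}-o(1))N$ agents.

The lower quantiles of $f$ at $0,\frac1N,\dots,\frac{N-1}N$ sum to at most $N$, and at most $e^{-2c}N$ of them are positive. Set $o(N)$ of them to zero and give the surplus money to one agent. This produces a state whose empirical law tends to $f$, and whose positive entries can be placed on the agents absent from any good $w$. That placement is the target of $w$.

In (b), call $w$ good if some agent is never a loser in it. The number of such agents has mean $N(1-1/N)^k\to\infty$ and variance at most its mean. Again a fraction $1-o(1)$ of the words are good. The target gives all the money to one such agent.

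In both cases, the trades of a good word cannot increase the $\ell^1$ distance to its target. Let $v(w)$ be the word of Lemma 4 for that target, with $\tau=N^{-2}$. If $w$ is not good, let $v(w)$ be empty.

Let $\Omega$ be the concatenation, over all $w$, of $v(w)$ followed by $M$ copies of $w$. The first $(M-1)k$ windows of length $k$ in these copies contain each of the $k$ rotations of $w$ exactly $M-1$ times. Summed over $w$, they contain every word exactly $(M-1)k$ times. The other windows number at most $H=\sum_w(|v(w)|+k)$, which does not depend on $M$.

Apply Lemma 1 with $M$ sufficiently large. The generator then spends a fraction $1-o(1)$ of its time repeating good words. At each such time the state is within $1/N$ of the target with probability at least $1-1/N$. This proves (a) and (b).

For (c), take a typical sequence of independent pairs among the first $\lceil e^{-c/2}N\rceil$ agents. Then $\delta\le c$ for every $k$. Starting from equal wealth, the remaining agents form an atom at $1$, so the limit is not exponential.

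For the second claim, assume $c\le1$. Alternate stretches of independent pairs with linearly growing lengths. In one kind, occupying a fraction $c/2$ of the time, agent $1$ is never a loser. In the other, all pairs are uniform. Begin each stretch of the first kind with the word of Lemma 4 that gives almost everything to agent $1$. By convexity, $\delta\le-\frac c2\ln(1-1/N)\le c/N$. Yet agent $1$ holds almost all the money with probability at least $c/2-o(1)$. ∎

## 4. CONCLUSIONS

The simulations of [2,3] associated the exponential law with symmetric selection and the power law with asymmetric selection. The results above replace that criterion with sharp thresholds. A flat histogram of interactions is compatible with any distribution of wealth. Equidistribution forces the exponential profile exactly when $k/N\to\infty$, and it forces the correct temperature at the coupon collector scale $N\ln N$.

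There is also a criterion in terms of entropy alone. If the output of a chaotic map has entropy $h_{\rm out}$ per pair, then $\delta_k\le2\ln N-h_{\rm out}$ for all $k$. A deficit $o(1)$ therefore forces the exponential profile, and a deficit $o(1/N)$ forces the Boltzmann-Gibbs law. Neither order can be relaxed.

These thresholds describe what statistical quality guarantees, and a particular generator below them may still behave well. The generators of Theorem 3 are specially designed and have very long cycles. No claim is made about the logistic map of [2], or about runs of finite length. It remains open which temperatures $0<T<1$ occur between the two thresholds, and how wide the transition at $N\ln N$ is.
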